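\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F}

\title{Biclique detection:\\
A dichotomy for all hereditary classes and the role of degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-Biclique problem asks whether an $n$-node graph contains $K_{k,k}$ as a not necessarily induced subgraph. Lin proved that it is W[1]-hard. We determine which forbidden induced subgraphs make it tractable:
\begin{itemize}
\item We prove that $k$-Biclique is fixed-parameter tractable on \emph{every} hereditary graph class that omits some bipartite graph. Lin's theorem applies to all other hereditary classes, so the classification is complete. Earlier approaches needed the biclique-free members of the class to have bounded degeneracy, or the class to have bounded VC-dimension.

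\item For graphs with no induced copy of an $r$-degenerate bipartite graph $H$, our running time is $f(k,|V(H)|)\cdot n^{O(r^2)}$. The exponent does not depend on the size of $H$, and the algorithm does not need to know $H$.

\item We show that degeneracy is the right measure. If $H$ is drawn from any recursively enumerable family of unbounded degeneracy, the problem is W[1]-hard with parameter $k+|V(H)|$.

\item Finally, we show that if a $K_{s,s}$-free graph has $O(m^{2-\eps})$ edges on every $m$ nodes, then it has $O_{s,\eps}(n^{2/\eps+3})$ maximal bicliques. This exponent is independent of $s$ and is best possible up to a constant factor.
\end{itemize}
\end{abstract}

\section{Introduction}
Finding a complete bipartite subgraph is a basic case of Subgraph Isomorphism. In the $k$-Biclique problem we are given an $n$-node graph $G$, and we look for two disjoint sets of $k$ nodes with all $k^2$ edges between them. Edges inside the two sets are allowed. Trying all choices for one side takes $n^{k+O(1)}$ time. Whether the problem is \emph{fixed-parameter tractable} (FPT), that is, solvable in $f(k)\,n^{O(1)}$ time, was a long-standing question until Lin~\cite{Lin} proved that it is W[1]-hard.

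It is then natural to ask on which graphs the problem stays hard. A graph is \emph{$H$-free} if it has no \emph{induced} copy of $H$, and a class is \emph{hereditary} if it is closed under deleting nodes. For bicliques we make one exception to this terminology: \emph{$K_{s,s}$-free} always means that there is no $K_{s,s}$ subgraph, induced or not.

We study two questions: (1) on which hereditary classes is $k$-Biclique FPT, and (2) which property of a forbidden graph $H$ governs the exponent of $n$?

\subsection{Hereditary classes}
Atminas, Lozin and Razgon~\cite{ALR} gave an FPT algorithm for graphs without long induced paths. More generally, call a class \emph{degree-bounded} if for each $k$ its $K_{k,k}$-free members have bounded degeneracy. On such a class one can use Eppstein's algorithm for listing bicliques in sparse graphs~\cite{Epp}. By a theorem of K\"uhn and Osthus~\cite{KO}, this covers the graphs with no induced subdivision of a fixed graph, and hence the $H$-free graphs when $H$ is a forest.

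A different line of work uses VC-dimension. The recent paper~\cite{Agg} shows that in every proper hereditary class of \emph{bipartite} graphs the bicliques can be aggregated into polynomially many dense subgraphs. Its proof rests on the fact that these classes have bounded VC-dimension.

Neither condition holds for $H$-free graphs once the bipartite graph $H$ has a cycle. The class then contains all graphs of large girth, so it is not degree-bounded. It also contains all split graphs, so its VC-dimension is unbounded. Our first theorem handles all of these classes.

\begin{theorem}\label{thm:dich}
Let $\mathcal C$ be a hereditary class of graphs. If some bipartite graph is not in $\mathcal C$, then $k$-Biclique is FPT on $\mathcal C$. Otherwise it is W[1]-hard on $\mathcal C$.
\end{theorem}

The hardness half is Lin's theorem. The algorithmic half comes from a bound on the number of maximal bicliques. For $c\ge1$ and $0<\eps\le1$, call a graph \emph{$(c,\eps)$-sparse} if for every $m$, any $m$ of its nodes span at most $cm^{2-\eps}$ edges.

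\begin{theorem}\label{thm:list}
An $n$-node graph that is $K_{s,s}$-free and $(c,\eps)$-sparse has at most $4(32c)^{8s/\eps}\,n^{2/\eps+3}$ maximal bicliques. They can be listed, possibly with repetitions, in $O((32c)^{8s/\eps}\,n^{2/\eps+5})$ time by a deterministic algorithm that is not given $s$, $c$ or $\eps$.
\end{theorem}

Every $K_{s,s}$-free graph is sparse with $\eps=1/s$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST}, but this only recovers the trivial bound $n^{O(s)}$. Theorem~\ref{thm:list} helps when $\eps$ does not depend on $s$. This is known to be the case as soon as a bipartite induced subgraph is forbidden~\cite{BBCD,GH,HMST}.

The algorithm grows the two sides of a biclique one node at a time, and always extends \emph{the side that has fewer candidates}. A step can have $n$ branches and the recursion can have depth $\Theta(s)$. However, sparsity forces most branches to shrink the candidate set of the other side, and this shrinkage pays for the branching.

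\subsection{The exponent and degeneracy}
A graph is \emph{$r$-degenerate} if its nodes can be ordered so that each has at most $r$ earlier neighbors. The least such $r$ is its \emph{degeneracy}, which is also the largest minimum degree of a subgraph.

\begin{theorem}\label{thm:alg}
There is a deterministic algorithm that, given $G$ and $k$, finds a $K_{k,k}$ in $G$ or reports that there is none. If $G$ is $H$-free for an $r$-degenerate bipartite graph $H$ on $h$ nodes, where $r\ge1$ and $h\ge2$, then it runs in time
\[
2^{O(r^2k)}\,(kh)^{O(k^2)}\cdot n^{20r(r+1)+6}.
\]
\end{theorem}

For example, one exponent works for all grids $H$ and for the $1$-subdivisions of all graphs. Our next theorem says that no family of unbounded degeneracy behaves in this way. For a family $\mathcal H$, let $\textsc{Biclique}(\mathcal H)$ be the following problem. The input is an integer $k$, a graph $H\in\mathcal H$, and a graph $G$ that is promised to be $H$-free. The parameter is $k+|V(H)|$, and the question is whether $G$ contains $K_{k,k}$.

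\begin{theorem}\label{thm:fam}
Let $\mathcal H$ be a recursively enumerable family of graphs. If its members are bipartite and have bounded degeneracy, then $\textsc{Biclique}(\mathcal H)$ is FPT. Otherwise it is W[1]-hard under deterministic many-one reductions.
\end{theorem}

We do not determine the exact growth of the exponent with $r$. The upper bound is quadratic. We get a linear lower bound if exhaustive search is roughly optimal on general graphs.

\begin{corollary}\label{cor:linear}
Suppose there is an $\alpha\in(0,1]$ such that for all large $k$, no randomized algorithm detects $K_{k,k}$ in general graphs in $O(n^{\alpha k})$ time. If $H$ has sufficiently large degeneracy $r$, then every $f(k)\,n^{g}$ time algorithm for $k$-Biclique on $H$-free graphs has $g=\Omega(\alpha^2r)$.
\end{corollary}

\paragraph{Related Work.}
The closest results that we know of are \cite{ALR} and \cite{Agg}. In view of the latter, we do not claim priority for tractability on bipartite hosts or on hosts of bounded VC-dimension. Our contributions are the passage from edge bounds to algorithms in Theorem~\ref{thm:list} and the two classifications.

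Edge bounds whose exponent is independent of the forbidden biclique were proved by Fox, Pach, Sheffer, Suk and Zahl~\cite{FPSSZ} for bounded VC-dimension; see also Janzer and Pohoata~\cite{JP}. For a forbidden induced bipartite graph they are due to Bourneuf, Buci\'c, Cook and Davies~\cite{BBCD}, Gir\~ao and Hunter~\cite{GH}, and Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}. In Section~\ref{sec:sparse} we prove the version for degenerate graphs that we need. It is included for completeness and uses standard methods.

Our deterministic reduction uses graphs defined by a generic polynomial, an idea from the constructions of Blagojevi\'c, Bukh and Karasev~\cite{BBK} and Bukh~\cite{Bukh}. For the complementary setting, in which the pattern is restricted and the host is arbitrary, see Chen, Grohe and Lin~\cite{CGL}.

\section{Lower bounds}\label{sec:lower}
Here we show that forbidding a graph of large degeneracy does not make small bicliques easier to find. We use Lin's theorem~\cite{Lin} as a black box: $k$-Biclique, parameterized by $k$, is W[1]-hard.

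We may assume that the host is bipartite. Indeed, take two copies of $V(G)$, and join $u$ in the first copy to $v$ in the second whenever $uv\in E(G)$. Since $G$ has no loops, the new graph contains $K_{k,k}$ if and only if $G$ does.

Both reductions below produce a short list of subgraphs of $G$, none of which contains $H$, such that a $K_{k,k}$ of $G$ survives in one of them. Throughout the section, $H$ has degeneracy $r$, and $H'$ is a connected subgraph of $H$ with minimum degree at least $r$. If $H'$ has $v$ nodes and $e$ edges, then
\begin{equation}\label{eq:dense}
v>r\qquad\text{and}\qquad e\ge rv/2.
\end{equation}

\subsection{Simple case: Randomized reductions}

\begin{lemma}\label{lem:random}
Let $1\le k\le r/4$ and let $G$ have $n\ge4$ nodes. One can sample at most $3\cdot2^{k^2}n^{4k^2/r}$ subgraphs of $G$, in $O(n^3)$ time each, so that the following holds with probability at least $9/10$. No sample contains $H'$ as a subgraph, and if $G$ contains $K_{k,k}$ then so does some sample.
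\end{lemma}

\begin{proof}
Let $\rho$ be the power of two with $n^{-4/r}/2<\rho\le n^{-4/r}$. Take $3\rho^{-k^2}$ independent samples, each of which keeps every edge independently with probability $\rho$. A fixed copy of $K_{k,k}$ is lost in all of them with probability at most $\exp(-3)<1/20$.

By \eqref{eq:dense} and $n\le\rho^{-r/4}$, a given sample contains $H'$ with probability at most
\[
n^v\rho^e\le\rho^{rv/4}\le\rho^{r^2/4}.
\]
Hence some sample contains $H'$ with probability at most
$3\rho^{r^2/4-k^2}\le3\rho^{3r^2/16}\le3n^{-3r/4}\le3n^{-3}<1/20$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Fix $k=\lfloor\alpha r/8\rfloor$. Run the assumed algorithm on every sample from Lemma~\ref{lem:random}, stopping it if it exceeds its time bound. This detects $K_{k,k}$ in general graphs with exponent
\[
4k^2/r+\max\{g,3\}\le\alpha k/2+\max\{g,3\}.
\]
Thus $\max\{g,3\}>\alpha k/2$, which gives $g=\Omega(\alpha^2r)$ for large $r$.
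\end{proof}

\subsection{General case}
We now replace the random samples by zero sets of polynomials. One generic polynomial excludes $H'$. A correction term with only $k^2+1$ parameters then suffices to capture any given biclique.

\begin{theorem}\label{thm:det}
Let $H$ be bipartite with degeneracy $r>4k^2$, and let $G$ be an $n$-node bipartite graph. For a computable function $f$, one can construct in $f(k,|V(H)|)\,n^{O(1)}$ time a graph $G^*$ that does not contain $H$ even as a subgraph, and that contains $K_{k,k}$ if and only if $G$ does.
\end{theorem}

\begin{proof}
Let $b=k^2$ and let $\mathbb K$ be the algebraic closure of $\F_2$. Let $\mathcal P\cong\mathbb K^M$ be the space of polynomials $P(x,y)$ of degree at most $e$, where $x$ and $y$ are tuples of $b$ variables each. For $a\in\mathbb K$ put $\lambda_a(x)=\sum_{i=1}^b x_ia^{i-1}$. For $\theta=(a,(c_{ij})_{0\le i,j<k})\in\mathbb K^{b+1}$ define
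\[
P_\theta(x,y)=P(x,y)-\sum_{0\le i,j<k}c_{ij}\,\lambda_a(x)^i\lambda_a(y)^j.
\]

\medskip\noindent\textbf{Step one: choosing $P$.}
A \emph{placement} of $H'$ calls one side of $H'$ left and the other right, and assigns a point $\xi_u\in\mathbb K^b$ to each node $u$, injectively on each side. Call $P$ \emph{bad} if for some $\theta$ and some placement we have $P_\theta(\xi_u,\xi_w)=0$ for all edges $uw$ of $H'$, where $u$ is the left endpoint.

Fix $\theta$ and a placement. The $e$ points $(\xi_u,\xi_w)\in\mathbb K^{2b}$ are distinct, and polynomials of degree at most $e$ can take arbitrary values at $e$ distinct points. So the polynomials $P$ that satisfy the $e$ equations form an affine subspace of dimension $M-e$. There are two choices of the left side. For each of them, the triples $(P,\theta,\xi)$ that satisfy the equations therefore form a constructible set of dimension at most
\[
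M-e+(b+1)+bv.
\]
This is less than $M$, because $b+1+bv\le2bv<rv/2\le e$. The bad polynomials are the projections of these triples, so they are not Zariski dense in $\mathcal P$.

Badness is a first-order condition on the coefficients of $P$. By effective quantifier elimination for algebraically closed fields of characteristic two, we can write the set of bad polynomials as a finite union of sets $\{g_1=\dots=g_j=0,\ g_0\ne0\}$ defined over $\F_2$. Discard the sets whose $g_0$ is the zero polynomial. Each remaining set has a nonzero polynomial among $g_1,\dots,g_j$, since otherwise it would be dense. Multiplying one such polynomial from each set gives a nonzero polynomial $Z$ over $\F_2$ that vanishes on every bad $P$. The computation of $Z$ depends only on $k$ and $H$.

Let $q$ be the least power of two greater than $\max\{n^{1/b},k^4,\deg Z\}$. Fix a set of $\deg Z+1$ elements of $\F_q$, and try all $P$ with coefficients in this set until $Z(P)\ne0$. Such a $P$ exists because $Z$ is nonzero, and it is not bad.

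\medskip\noindent\textbf{Step two: the graph $G^*$.}
Identify each side of $G$ with a subset of $\F_q^b$. For $\theta\in\F_q^{b+1}$, let $G_\theta$ be the subgraph of $G$ that keeps an edge $xy$, with $x$ on the left, exactly when $P_\theta(x,y)=0$. Let $G^*$ be the disjoint union of all the $G_\theta$. Their number $q^{b+1}$ is at most $n^2$ times a computable function of $k$ and $|V(H)|$, which gives the time bound.

\medskip\noindent\textbf{Step three: correctness.}
Since $H'$ is connected, a copy of it in $G^*$ would lie in one $G_\theta$, with its two sides on opposite sides of $G$. This would make $P$ bad. So $G^*$ contains neither $H'$ nor $H$. Likewise, a $K_{k,k}$ in $G^*$ lies in one $G_\theta$, and hence in $G$.

Conversely, suppose that $x^{(1)},\dots,x^{(k)}$ and $y^{(1)},\dots,y^{(k)}$ form a $K_{k,k}$ in $G$. For $z\ne z'$, the difference $\lambda_a(z)-\lambda_a(z')$ is a nonzero polynomial in $a$ of degree less than $b$. Fewer than $k^2$ pairs of biclique nodes lie on the same side, and $q>k^2b$. So some $a\in\F_q$ makes $\lambda_a$ injective on each side of the biclique. Interpolation on the resulting $k\times k$ grid gives coefficients $c_{ij}\in\F_q$ for which $P_\theta$ vanishes on all $k^2$ edges. The biclique then survives in $G_\theta$.
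\end{proof}

\section{Biclique detection: Algorithms}\label{sec:alg}
This section proves Theorem~\ref{thm:list} and turns it into a detection algorithm.

\subsection{Setup}
For a set or tuple $S$ of nodes, let $N(S)$ be the set of their common neighbors, with $N(\emptyset)=V(G)$. A \emph{maximal biclique} is an ordered pair $(X,Y)$ of nonempty sets with $X=N(Y)$ and $Y=N(X)$. If $S$ and $T$ are nonempty and completely joined, then they are contained in the two sides of the maximal biclique $(N(N(S)),N(S))$.

For sets $A$ and $B$, possibly overlapping, let $e(A,B)$ be the number of adjacent pairs in $A\times B$. We use sparsity only through the following lemma.

\begin{lemma}\label{lem:rank}
Let $G$ be $(c,\eps)$-sparse, and let $A,B\subseteq V(G)$ with $|B|\le|A|$. Order $B$ as $v_1,v_2,\dots$ by nonincreasing number of neighbors in $A$. Then $v_j$ has at most $16c\,j^{-\eps}|A|$ neighbors in $A$.
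\end{lemma}

\begin{proof}
Let $J=\{v_1,\dots,v_j\}$. Since $j\le|A|$, we can split $A$ into at most $2|A|/j$ parts of size at most $j$. For each part $A'$, sparsity of $J\cup A'$ gives
\[
e(J,A')\le2c(2j)^{2-\eps}\le8cj^{2-\eps}.
\]
Thus $e(J,A)\le16cj^{1-\eps}|A|$. The node $v_j$ accounts for at most a $1/j$ fraction of this number.
\end{proof}

\subsection{General Approach}
The algorithm explores a search tree. A \emph{state} of the tree is a pair $(S,T)$ of completely joined sets, and the root is $(\emptyset,\emptyset)$. The \emph{candidate sets} of a state are
\[
A=N(T)\setminus S\qquad\text{and}\qquad B=N(S)\setminus T.
\]
At each state the algorithm does the following.
\begin{enumerate}
\item Output each of $(S,N(S))$ and $(N(T),T)$ that is a maximal biclique.
\item If $A$ or $B$ is empty, return.
\item If $|B|\le|A|$, recurse on $(S,T\cup\{v\})$ for every $v\in B$. Otherwise recurse on $(S\cup\{v\},T)$ for every $v\in A$.
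\end{enumerate}
Adding $v\in B$ to $T$ changes the candidate sets to $A\cap N(\{v\})$ and $B\setminus\{v\}$. The other case is symmetric. In particular, candidate sets only shrink along a branch. A state that is reached along several branches is counted once for each of them.

\subsection{Proof of Theorem~\ref{thm:list}}
\textbf{Step one: every maximal biclique is found.}
Let $(X,Y)$ be a maximal biclique, and take a deepest state with $S\subseteq X$ and $T\subseteq Y$. Then $X\setminus S\subseteq A$ and $Y\setminus T\subseteq B$. If both differences were nonempty, some child would also be contained in $(X,Y)$, whichever side is extended. Hence $S=X$ or $T=Y$, and $(X,Y)$ is output at this state.

\medskip\noindent\textbf{Step two: the depth is less than $4s$.}
Consider a step at which $|T|$ grows from $s$ to $s+1$. Since $G$ is $K_{s,s}$-free, just before this step we have $|B|\le|A|\le|N(T)|\le s-1$. This addition to $T$ and all later ones come from the current set $B$. Thus $|T|\le2s-1$ at every state. The same argument gives $|S|\le2s-1$.

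\medskip\noindent\textbf{Step three: the tree is small.}
Let $p=1+1/\eps$, and give each state the weight $(|A||B|)^p$. The root has weight $n^{2p}$, and every state that has children has weight at least $1$.

By Lemma~\ref{lem:rank}, the children of a state can be ordered so that the $j$th has at most $(16cj^{-\eps})^p$ times the weight of its parent. Since $\eps p=1+\eps$, their total weight is at most the weight of the parent times
\[
(16c)^p\sum_{j\ge1}j^{-1-\eps}\le(16c)^p\,p\le(32c)^{2/\eps}=:\Lambda.
\]
The states at depth $d$ therefore have total weight at most $\Lambda^dn^{2p}$. Summing over $d<4s$ shows that at most $\Lambda^{4s}n^{2p}$ states have children. Each has at most $n$ children, so the tree has at most
\[
2\Lambda^{4s}n^{2p+1}=2(32c)^{8s/\eps}\,n^{2/\eps+3}
\]
states. Each state takes $O(n^2)$ time and outputs at most two maximal bicliques. \hfill$\Box$

\subsection{From listing to detection}
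The input to $k$-Biclique may contain very large bicliques, so we cannot apply Theorem~\ref{thm:list} to it directly. We insert its nodes one at a time instead.

\begin{theorem}\label{thm:detect}
There is a deterministic algorithm that, given $G$ and $k$, finds a $K_{k,k}$ in $G$ or reports that there is none. If every $K_{k+1,k+1}$-free induced subgraph of $G$ is $(c,\eps)$-sparse, then it runs in $O((32c)^{8(k+1)/\eps}\,n^{2/\eps+6})$ time.
\end{theorem}

\begin{proof}
Let $G_i$ be the subgraph induced by the first $i$ nodes. For $i=1,\dots,n$, list the maximal bicliques of $G_i$, and stop as soon as one has at least $k$ nodes on each side. This is correct because every $K_{k,k}$ extends to a maximal biclique.

If round $i$ is reached, then $G_{i-1}$ is $K_{k,k}$-free. Hence $G_i$ is $K_{k+1,k+1}$-free, and so it is $(c,\eps)$-sparse. Theorem~\ref{thm:list} with $s=k+1$ bounds the time of each round.
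\end{proof}

Known edge bounds can now be substituted. Let $H$ be bipartite with all degrees on one side at most $d$, where $d\ge1$. Every $H$-free and $K_{s,s}$-free graph on $n$ nodes has at most $(2s)^{O_H(1)}n^{2-1/d}$ edges~\cite{HMST}. Also, every $K_{s,s}$-free graph whose neighborhoods have VC-dimension at most $d$ has $O_{s,d}(n^{2-1/d})$ edges~\cite{FPSSZ}.

\begin{corollary}
For such $H$, $k$-Biclique on $H$-free graphs can be solved in $(2k)^{O_H(k)}n^{2d+6}$ time. On graphs of VC-dimension at most $d$ it can be solved in $f(k,d)\,n^{2d+6}$ time.
\end{corollary}

\section{Excluding a degenerate bipartite graph}\label{sec:sparse}
Theorem~\ref{thm:alg} needs a value of $\eps$ that depends only on the degeneracy of $H$. We obtain it by two-sided dependent random choice~\cite{AKS,FS}, followed by a random greedy embedding as in~\cite{Lee}. As in~\cite{HMST}, the absence of $K_{s,s}$ is what keeps the embedded copy induced.

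\begin{theorem}\label{thm:sparse}
Let $H$ be an $r$-degenerate bipartite graph on $h$ nodes, with $r\ge1$ and $h\ge2$. Let
\[
\eps=\frac1{10r(r+1)}\qquad\text{and}\qquad q=2sh^2.
\]
Then every graph that is both $H$-free and $K_{s,s}$-free is $(q^{20s\eps},\eps)$-sparse.
\end{theorem}

\subsection{Setup: Basic Lemmas}
Let $\Omega_t$ be the set of pairs $(x,y)\in V(G)^t\times V(G)^t$ such that $x_iy_j$ is an edge for all $i,j$. Entries of a tuple may repeat.

\begin{lemma}\label{lem:count}
If $G$ has $n$ nodes and at least $n^{2-\eps}$ edges, then $|\Omega_t|\ge n^{2t-\eps t^2}$.
\end{lemma}

\begin{proof}
By convexity, $\sum_{x\in V(G)^t}|N(x)|=\sum_u\deg(u)^t\ge n^{1+t-\eps t}$. So the average of $|N(x)|$ is at least $n^{1-\eps t}$. By convexity again, $|\Omega_t|=\sum_x|N(x)|^t\ge n^t(n^{1-\eps t})^t$.
\end{proof}

Call a node \emph{heavy} for a set $C$ if it has at least $|C|/h^2$ neighbors in $C$.

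\begin{lemma}\label{lem:heavy}
If $G$ is $K_{s,s}$-free and $|C|\ge q^{s+1}$, then fewer than $q$ nodes are heavy for $C$.
\end{lemma}

\begin{proof}
Suppose that $Q$ is a set of $q$ heavy nodes. Then $e(Q,C)\ge2s|C|$. Any $s$ nodes of $Q$ have fewer than $s$ common neighbors, so at most $sq^s$ nodes have $s$ or more neighbors in $Q$. Hence $e(Q,C)\le(s-1)|C|+sq^{s+1}$. The two bounds give $|C|<q^{s+1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}
Both hypotheses pass to induced subgraphs, and a graph on $n<q^{20s}$ nodes has at most $n^2\le q^{20s\eps}n^{2-\eps}$ edges. It therefore suffices to find an induced $H$ in every $K_{s,s}$-free graph $G$ with $n\ge q^{20s}$ nodes and at least $n^{2-\eps}$ edges. Put
\[
t=2r,\qquad\delta=5\eps r=\frac1{2(r+1)},\qquad m=n^{1-\delta}.
\]
Note that $m\ge n^{1/2}\ge q^{s+1}$.

Order the nodes of $H$ as $w_1,\dots,w_h$ so that the tuple $P_i$ of earlier neighbors of $w_i$ has length at most $r$. Number the sides of $H$ by $1$ and $2$. Choose $(x,y)\in\Omega_t$ uniformly at random, and let $U_1=N(y)$ and $U_2=N(x)$. We place the nodes of $H$ in order. If $w_i$ is on side $a$, let
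\[
C_i=U_a\cap N(\varphi(P_i)).
\]
If $|C_i|<m$, the process stops. Otherwise it chooses $\varphi(w_i)$ uniformly from $C_i$.

Every choice is uniform on at least $m$ nodes. This has the following consequence.
\begin{quote}
$(*)$ Given $(x,y)$, the probability that $j$ specified nodes of $H$ are all placed, and receive $j$ specified images, is at most $m^{-j}$.
\end{quote}
If the process finishes, then $\varphi$ maps edges to edges. There are three ways in which it can fail to give an induced copy of $H$.

\medskip\noindent\textbf{The process stops at $w_i$.}
By symmetry, assume that $w_i$ is on side $2$. Let $j\le r$ be the length of $P_i$ and let $z=\varphi(P_i)$. The entries of $z$ lie in $N(y)$, so the entries of $y$ lie in $C_i=N(x)\cap N(z)$, a set of fewer than $m$ nodes. Choosing $x$ and $z$ first and then $y$, we see that at most $n^{t+j}m^t$ triples $(x,y,z)$ can cause the stop. By Lemma~\ref{lem:count} and $(*)$, its probability is at most
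\[
\frac{n^{t+j}m^{t-j}}{n^{2t-\eps t^2}}
=n^{-\delta(t-j)+\eps t^2}
\le n^{-\delta r+4\eps r^2}
=n^{-\eps r^2}\le n^{-1/20}.
\]

\medskip\noindent\textbf{Two nodes get the same image.}
For each pair of nodes, this has probability at most $1/m$.

\medskip\noindent\textbf{A non-edge is mapped to an edge.}
Let $w_l$ and $w_i$ be nonadjacent with $l<i$, and again let $j$ be the length of $P_i$. Fix $(x,y)$. Each of the $n^j$ values of $\varphi(P_i)$ determines $C_i$. If $|C_i|\ge m$, then fewer than $q$ nodes are heavy for $C_i$ by Lemma~\ref{lem:heavy}. Since $w_l$ is not in $P_i$, we can apply $(*)$ to the $j+1$ nodes formed by $P_i$ and $w_l$. So the probability that $w_i$ is placed while $\varphi(w_l)$ is heavy for $C_i$ is at most
\[
qn^jm^{-(j+1)}=qn^{\delta(j+1)-1}\le qn^{-1/2}.
\]
If $\varphi(w_l)$ is not heavy for $C_i$, then $\varphi(w_i)$ is adjacent to it with probability less than $1/h^2$.

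\medskip
There are fewer than $h^2/2$ pairs of nodes, so the total failure probability is at most
\[
hn^{-1/20}+\frac{h^2}{2}\Big(\frac1m+qn^{-1/2}+\frac1{h^2}\Big)
\le\frac hq+q^{-8}+\frac12<1.
\]
Some outcome is therefore an induced copy of $H$. \hfill$\Box$

\subsection{The two dichotomies}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Theorem~\ref{thm:detect} with the values of $c$ and $\eps$ that Theorem~\ref{thm:sparse} gives for $s=k+1$. The exponent of $n$ is $2/\eps+6=20r(r+1)+6$. The other factor is
\[
(32c)^{8s/\eps}=2^{40s/\eps}q^{160s^2}=2^{O(r^2k)}(kh)^{O(k^2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that a bipartite graph $H$ is not in $\mathcal C$. By adding isolated nodes we may assume that $H$ has at least two nodes. Since $\mathcal C$ is hereditary, all its members are $H$-free, and Theorem~\ref{thm:alg} applies. If $\mathcal C$ contains every bipartite graph, then Lin's theorem applies, as noted in Section~\ref{sec:lower}.
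\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fam}]
The tractable case follows from Theorem~\ref{thm:alg}, since instances with $|V(H)|\le1$ are trivial. If some $H\in\mathcal H$ is not bipartite, then all bipartite graphs are $H$-free, and Lin's theorem applies.

In the remaining case, $\mathcal H$ consists of bipartite graphs and has unbounded degeneracy. Given a bipartite instance $(G,k)$ of $k$-Biclique, enumerate $\mathcal H$ until a graph $H$ of degeneracy greater than $4k^2$ appears. The time for this search and the size of $H$ are computable functions of $k$. Theorem~\ref{thm:det} then gives an equivalent instance $(k,H,G^*)$ that satisfies the promise.
\end{proof}

\section{Appendix}
\subsection{The exponent in Theorem~\ref{thm:list} is tight up to a constant factor}
The following converse holds in every graph.

\begin{lemma}\label{lem:converse}
Let $0<\eps\le1/2$ and $t=\lfloor1/(2\eps)\rfloor$. A $K_{s,s}$-free graph with $n$ nodes and at least $n^{2-\eps}$ edges has at least $n^{t/2}/s^t$ maximal bicliques.
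\end{lemma}

\begin{proof}
Lemma~\ref{lem:count} gives $|\Omega_t|\ge n^{2t-\eps t^2}\ge n^{3t/2}$. Every member of $\Omega_t$ lies in $X^t\times Y^t$ for some maximal biclique $(X,Y)$. One of $X$ and $Y$ has fewer than $s$ nodes, so $|X^t\times Y^t|\le s^tn^t$.
\end{proof}

Now consider any hereditary class of $K_{s,s}$-free graphs whose largest $n$-node members have $n^{2-\eps+o(1)}$ edges, where $0<\eps<1/2$. By Theorem~\ref{thm:list} and Lemma~\ref{lem:converse}, the largest number of maximal bicliques in an $n$-node member is $n^{\Theta(1/\eps)}$ as $n$ grows, with absolute constants in the exponent.

\end{document}
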